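\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calN}{\mathcal N}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\tors}{\mathrm{tors}}

\title[Product Neighbourhoods in Higher Degrees]{A Product-Neighbourhood
Criterion in Every Degree, with the Optimal Exponent in Degree Two}
\author{Claude}
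\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Slutsky proved that a group generated by a finite set $S$ has fixed price one
if $|F_nSF_n^{-1}|=o(|F_n|^2)$ for some finite sets $F_n$. We extend this
criterion to every degree $k$, with exponent $(k+3)/(k+1)$ and, for $k\geq3$,
a logarithmic correction. It yields $(k-1)$-connected complexes of arbitrarily
small size over every free probability-measure-preserving action, and the
vanishing of $\ell^2$-Betti numbers, homology growth and torsion growth through
degree $k$. The conclusion on torsion strengthens the original theorem under
its own hypothesis. In degree two the condition is
$|F_nSF_n^{-1}|=o(|F_n|^{5/3})$, and a finitely presented example shows that
$o$ cannot be replaced by $O$.
\end{abstract}

\maketitle

\section{Introduction}

An infinite countable group has \emph{fixed price one} if each of its
essentially free probability-measure-preserving (pmp) actions has cost one
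\cite{GaboriauCost}. Equivalently, the orbits of each such action carry
connected graphs with arbitrarily few vertices and edges per point. This forces
the first $\ell^2$-Betti number to vanish \cite{GaboriauL2}. A group without
fixed price has recently been constructed \cite{OpenAI}, which adds to the
interest of conditions that control all actions at once.

Fixed price one was established for higher-rank lattices by Fr\k{a}czyk,
Mellick and Wilkens \cite{FMW} and for direct products by Khezeli
\cite{Khezeli}; see also Bevilacqua and Bowen \cite{BB}. Slutsky
\cite[Theorem~1.1]{Slutsky} isolated the mechanism: if $S\ni e$ is a finite
symmetric generating set of $\Gamma$ and
\begin{equation}\label{eq:slutsky}
        \frac{|F_nSF_n^{-1}|}{|F_n|^2}\longrightarrow0
\end{equation}
for some finite sets $F_n\ni e$, then $\Gamma$ has fixed price one. In
\cite{SlutskyTorsion} he used random covers of symmetric spaces and buildings
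to bound the torsion in the first homology of higher-rank lattices. These
results all concern degree one. In higher degrees, the vanishing theorems of
Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG} start from a highly
connected configuration of subgroups.

We show that the size of the single set $FSF^{-1}$ controls higher degrees too,
and we find the exact threshold in degree two.

For a symmetric set $S\ni e$ in $\Gamma$, let $X_S$ be the $\Delta$-complex
whose $j$-cells are the tuples $(g_0,\dots,g_j)\in\Gamma^{j+1}$ with
$g_a^{-1}g_b\in S$ for all $a,b$. It is homotopy equivalent to the clique
complex of the Cayley graph. It is connected exactly when $S$ generates
$\Gamma$. It is simply connected exactly when the relations $s\cdot s'=s''$
that hold among elements of $S$ form a presentation of $\Gamma$, so every
finitely presented group has a finite $S$ of this kind. For $S=\Gamma$ it is
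contractible. Put
\[
 \psi_1(m)=m^2,\qquad \psi_2(m)=m^{5/3},\qquad
 \psi_k(m)=\frac{m^{(k+3)/(k+1)}}{\log(2m)}\quad(k\geq3).
\]
\emph{Fixed price one through degree $k$} is defined by replacing connected
graphs with $(k-1)$-connected complexes; see Definition~\ref{def:cost}. We write
$d(\Lambda)$ for the least number of generators of $\Lambda$. A sequence of
finite-index subgroups $\Gamma_n$ is \emph{Farber} if, for each $\gamma\neq e$,
the proportion of points of $\Gamma/\Gamma_n$ fixed by $\gamma$ tends to zero.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a countable group, let $k\geq1$, and let $S\ni e$ be a
symmetric subset, finite or not, such that $X_S$ is $(k-1)$-connected. Assume
that some nonempty finite sets $F_n\subseteq\Gamma$ satisfy
\begin{equation}\label{eq:hyp}
        \frac{|F_nsF_n^{-1}|}{\psi_k(|F_n|)}\longrightarrow0
        \qquad\text{for every }s\in S.
\end{equation}
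Then the following hold, where $(\Gamma_n)$ denotes any Farber sequence.
\begin{enumerate}
\item[(i)] $\Gamma$ has fixed price one through degree $k$.
\item[(ii)] $\beta^{(2)}_j(\Gamma)=0$ for all $j\leq k$.
\item[(iii)] If $\Gamma$ is of type $\mathrm{FP}_{k+1}$, then for all $j\leq k$,
\[
 \frac{d\bigl(H_j(\Gamma_n;\bbZ)\bigr)}{[\Gamma:\Gamma_n]}\longrightarrow0
 \qquad\text{and}\qquad
 \frac{\log|H_j(\Gamma_n;\bbZ)_{\tors}|}{[\Gamma:\Gamma_n]}\longrightarrow0.
\]
\item[(iv)] If $k\geq2$ and $S$ is finite, then $\Gamma_n$ has a presentation
with $o([\Gamma:\Gamma_n])$ generators and relators.
\end{enumerate}
\end{theorem}

For $k=1$ and finite $S$, condition \eqref{eq:hyp} is \eqref{eq:slutsky} and
part (i) is Slutsky's theorem. By universal coefficients, (iii) gives sublinear
growth of Betti numbers through degree $k$ over every field.

Free groups show that $\psi_1$ is optimal. Our second result is that $\psi_2$
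is optimal as well.

\begin{theorem}\label{thm:sharp}
There are a finitely presented group $\Gamma$, a finite symmetric set $S\ni e$
with $X_S$ simply connected, and finite subgroups $K_n<\Gamma$ with
$|K_n|\to\infty$, such that
\[
        |K_nsK_n|\leq|K_n|^{5/3}\quad\text{for all }s\in S,
        \qquad\text{but}\qquad \beta_2^{(2)}(\Gamma)=\tfrac13 .
\]
\end{theorem}

In a lattice of rank $r$ the natural sets $F$ beat $|F|^2$ by a factor
$(\log|F|)^{r-1}$, so one might guess that a large power of the logarithm is
always enough in higher degrees. Theorem~\ref{thm:sharp} refutes this. For
$k\geq3$ we do not determine the optimal exponent in Theorem~\ref{thm:main};
it lies between $(k+3)/(k+1)$ and $5/3$ by Remark~\ref{rem:higher}.

Read in the other direction, the criterion is a growth theorem for product
sets. Theorems of this kind are known for free groups \cite{Razborov} and under
hyperbolicity assumptions \cite{DelzantSteenbock}. Here one nonzero
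$\ell^2$-Betti number, in any degree, suffices.

\begin{corollary}\label{cor:growth}
Let $\Gamma$ be a countable group with $\beta_k^{(2)}(\Gamma)>0$ for some
$k\geq1$. Then there are a finite set $S$ and $c>0$ such that
\[
        |FSF^{-1}|\geq c\,\psi_k(|F|)
\]
for every nonempty finite $F\subseteq\Gamma$. In particular,
$|A^3|\geq c\,\psi_k(|A|)$ for every finite symmetric $A\supseteq S$.
\end{corollary}

This applies to the fundamental group of every noncontractible finite
aspherical complex with nonzero Euler characteristic. For a $2$-complex the
exponent is at least $5/3$.

When the sets $F_n$ are subgroups, the threshold in degree two reads as
follows.

\begin{corollary}\label{cor:finite}
Assume that $X_S$ is simply connected and that finite subgroups $K_n<\Gamma$
satisfy $|K_n\cap sK_ns^{-1}|/|K_n|^{1/3}\to\infty$ for every $s\in S$. Then
the conclusions of Theorem~\ref{thm:main} hold with $k=2$.
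\end{corollary}

In degree one, the torsion bound needs neither geometry nor a rate of
convergence in \eqref{eq:slutsky}.

\begin{corollary}\label{cor:torsion}
If a finitely presented group satisfies \eqref{eq:slutsky}, then
$\log|H_1(\Gamma_n;\bbZ)_{\tors}|=o([\Gamma:\Gamma_n])$ along every Farber
sequence. This includes finitely presented groups whose word balls satisfy
$\liminf_R|B(2R+1)|/|B(R)|^2=0$, and finitely presented uniform lattices in
products of two noncompact, compactly generated, locally compact second
countable groups.
\end{corollary}

The proof of Theorem~\ref{thm:main} has two rounds of random choices. The first
is that of \cite{Slutsky}: each vertex $g$ moves to a sparse random anchor in
$gF^{-1}$. Counting the resulting simplices directly gives only the exponent
$1+1/k$. In the second round the barycentre of each face gets its own anchor,
chosen among the common neighbours of the anchors of its vertices. If faces
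have few common neighbours, there were few simplices to begin with. If they
have many, the new anchors come from a very thin set, and many simplices share
them. Balancing the two cases gives $(k+3)/(k+1)$.

In degree two this balance was suggested by the theorem of Brown, Erd\H{o}s and
S\'os on spheres in dense $2$-complexes \cite{BES}. Choosing anchors by least
label is Broder's min-wise sampling \cite{Broder}. To bound torsion we embed
homology in that of a small complex, a principle used in \cite{KKN,LLMSU}, and
apply a determinant estimate of Gabber's type, as in
\cite{ABFG,SlutskyTorsion}.

\section{The criterion}

Write $E=X_\Gamma$. For nonempty $Q\subseteq\Gamma$, the subcomplex $E[Q]$ of
tuples with entries in $Q$ is contractible. The group $\Gamma$ acts freely on
$E$. An invariant subcomplex is \emph{cofinite} if it has finitely many orbits
of cells.

\begin{definition}\label{def:cost}
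Let $\Gamma\curvearrowright(\Omega,\mu)$ be an essentially free pmp action. A
\emph{field of complexes} is an equivariant family of CW complexes $Y(\omega)$
of the following form. There are Borel sets $A_i\subseteq\Omega$, $i\in\bbN$,
such that the cells of $Y(\omega)$ are indexed equivariantly by the pairs
$(g,i)$ with $g^{-1}\omega\in A_i$. The dimension and attaching map of the cell
$(e,i)$ are constant on the pieces of a countable Borel partition of $A_i$. The
\emph{size} of the field is $\sum_i\mu(A_i)$.

An infinite group has \emph{fixed price one through degree $k$} if each of its
essentially free pmp actions carries fields of $(k-1)$-connected complexes of
arbitrarily small size.
\end{definition}

For $k=1$ this is fixed price one. Indeed, given a connected field of size
$\varepsilon$, project its $1$-skeleton to $\Gamma$ by $(g,i)\mapsto g$, and
join each remaining point of $\Gamma$ to the image by one equivariantly chosen
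edge. The result is a generating graphing of cost at most $1+\varepsilon$. The
converse is the compression formula \cite[Proposition~II.6]{GaboriauCost}.

\subsection{A map with sparse image}

Let $X\subseteq E^{(k)}$ be a nonempty cofinite subcomplex. The vertices of its
barycentric subdivision are the cells of $X$, and we order the vertices of each
simplex of the subdivision by dimension. Thus any function $f$ from the cells
of $X$ to $\Gamma$ extends simplexwise to a cellular map $f\colon X\to E$. On
chains, it multiplies $\ell^1$-norms by at most $(k+1)!$.

A \emph{$j$-flag} is a $j$-cell of $X$ together with an ordering of its $j+1$
positions. If $\sigma_i$ is the face formed by the first $i+1$ positions, the
\emph{image} of the flag is the cell $(f(\sigma_0),\dots,f(\sigma_j))$ of $E$.
The subcomplex $f(X)$ consists of the images of flags and their faces.

The \emph{intensity} $\inte(\calN)$ of an invariant random set $\calN$ of cells
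of $E$ is the expected number of its members with first entry $e$. In any free
$\Gamma$-set we define it in the same way, using a set of orbit
representatives. By mass transport, an equivariant image of a random set has
intensity at most that of the set.

\begin{proposition}\label{prop:map}
Let $S_0$ be the finite set of all $g_a^{-1}g_b$ for cells $(g_0,\dots,g_j)$ of
$X$. Let $F\subseteq\Gamma$ be finite, let $1\leq t\leq|F|$, and put
\[
 D=FS_0F^{-1},\qquad p=\frac t{|F|},\qquad \rho=p|D|,\qquad
 \lambda=1+\log\rho .
\]
Let $\ell_i(g)$, for $0\leq i\leq k$ and $g\in\Gamma$, be independent uniform
labels in $[0,1]$. There is an equivariant Borel rule assigning to each cell
$\sigma$ of $X$ an element $f(\sigma)\in\Gamma$, which depends on finitely many
labels and takes finitely many values, such that
\begin{equation}\label{eq:estimate}
 \inte\bigl(f(X)\bigr)\leq
 C_k\,t^{k-1}p\,\rho^{(k+1)/2}\lambda^{\max(k-2,0)/2}+C_Xe^{-t}.
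\end{equation}
Here $C_k$ depends only on $k$, and $C_X$ only on $k$ and $X$.
\end{proposition}

\begin{proof}
Let $y(g)$ be the point of $gF^{-1}$ with the least label $\ell_0$. For a cell
$\sigma=(g_0,\dots,g_j)$ put
\[
        B(\sigma)=y(g_0)D\cap\dots\cap y(g_j)D .
\]
If $g$ and $g'$ are entries of a common cell, then
$y(g')^{-1}gF^{-1}\subseteq Fg'^{-1}gF^{-1}\subseteq D$. Hence
\begin{equation}\label{eq:contain}
 gF^{-1}\subseteq B(\sigma)
 \quad\text{whenever $g$ is an entry of a cell having $\sigma$ as a face,}
\end{equation}
where $\sigma$ counts as a face of itself. In particular $|B(\sigma)|\geq|F|$.

Set $f(\sigma)=y(g_0)$ if $j=0$. If $j\geq1$, let $f(\sigma)$ be the point of
$B(\sigma)$ with the least label $\ell_j$. Ties are broken by a fixed
enumeration of $\Gamma$, translated by $g$ in the definition of $y(g)$ and by
$g_0$ in that of $f(\sigma)$. They occur with probability zero.

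Consider a $j$-flag, with entries $h_0,\dots,h_j$ in the order of the flag.
Write
\[
 y_i=y(h_i),\qquad B_i=B(\sigma_i)=y_0D\cap\dots\cap y_iD,\qquad
 q_i=f(\sigma_i).
\]
Its image is $(y_0,q_1,\dots,q_j)$. By \eqref{eq:contain} we have
$y_{i+1}\in B_i$ for $i<j$, and $1\leq t\leq p|B_i|\leq\rho$ for $i\leq j$.
Define the \emph{weight} of the flag by
\[
        w=\prod_{i=0}^{j-1}p|B_i|.
\]
It is a function of $(y_0,\dots,y_j)$, and $w\leq\rho^j$. Put $M=\rho$ if
$j\leq1$, and $M=\rho^{(j+1)/2}\lambda^{(j-2)/2}$ if $j\geq2$.

Call $g\in\Gamma$ \emph{selected} if $\ell_0(g)\leq p$. Call the flag
\emph{bad} if some $y_i$ is not selected, or if $\ell_i(q_i)>t/|B_i|$ for some
$1\leq i\leq j$. A flag that is not bad is \emph{light} if $w\leq M$ and
\emph{heavy} otherwise. We bound the intensity of the images of each kind.

\smallskip
\emph{Bad flags.} The point $y_i$ fails to be selected with probability
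$(1-p)^{|F|}\leq e^{-t}$. The set $B_i$ depends only on $\ell_0$. Conditionally
on $\ell_0$, the event $\ell_i(q_i)>t/|B_i|$ therefore has probability
$(1-t/|B_i|)^{|B_i|}\leq e^{-t}$. So a flag is bad with probability at most
$(2j+1)e^{-t}$. There are finitely many orbits of flags, and hence the images of
bad flags have intensity $O_{k,X}(e^{-t})$.

\smallskip
\emph{Light flags.} Given the labels, the image of a flag is determined by
$(y_0,\dots,y_j)$. Let $\mathcal T_j$ be the set of all tuples
$(y_0,\dots,y_j)$ of selected points such that $y_0=e$ and, for each $i<j$, the
set $B_i=\bigcap_{a\leq i}y_aD$ contains $y_{i+1}$ and has at least $|F|$
elements. Fix such $y_0,\dots,y_i$ and condition on their being selected. The
expected number of selected points in $B_i$ is then at most
\[
        p|B_i|+i+1\leq(i+2)\,p|B_i| .
\]
Summing successively over $y_j,y_{j-1},\dots,y_1$ gives
\[
        \bbE\sum_{\mathbf y\in\mathcal T_j}\frac1{w(\mathbf y)}
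        \leq(j+1)!\,p .
\]
Thus the expected number of tuples in $\mathcal T_j$ of weight at most $M$ is
at most $(j+1)!\,pM$. This bounds the intensity of the images of light
$j$-flags.

\smallskip
\emph{Heavy flags.} These exist only if $M<\rho^j$, and so only if $j\geq2$.
Suppose $(e,q_1,\dots,q_j)$ is the image of a heavy flag, and put
$u_i=\ell_i(q_i)/p$. Then $u_i\leq t/(p|B_i|)\leq1$. As $p|B_0|=\rho$, we obtain
\begin{equation}\label{eq:heavy}
 \ell_0(e)\leq p,\qquad q_1,\dots,q_j\in D,\qquad u_1,\dots,u_j\leq1,\qquad
 u_1\cdots u_{j-1}\leq x:=\frac{t^{j-1}\rho}{M}.
\end{equation}
These conditions no longer refer to the flag, and we count all tuples that
satisfy them.

The subset of $[0,1]^{j-1}$ on which the product of the coordinates is at most
$x$ has volume $1$ if $x\geq1$. For $x<1$ its volume is
\[
        x\sum_{a=0}^{j-2}\frac{\log^a(1/x)}{a!}\leq x\bigl(1+\log(1/x)\bigr)^{j-2}.
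\]
Since $1/x\leq\rho^{j-1}$, in both cases the volume is at most
$x(j\lambda)^{j-2}$. For a fixed tuple $(q_1,\dots,q_j)$, the labels
$\ell_0(e),\ell_1(q_1),\dots,\ell_j(q_j)$ are independent, even if some of the
points coincide. The expected number of tuples satisfying \eqref{eq:heavy} is
therefore at most
\[
 p\cdot|D|^jp^j\cdot x(j\lambda)^{j-2}
 =j^{j-2}t^{j-1}p\,\frac{\rho^{j+1}\lambda^{j-2}}{M}
 =j^{j-2}t^{j-1}pM .
\]

\smallskip
Finally, sum the three bounds over $j\leq k$ and multiply by $2^{k+1}$ to
account for faces. Since $t,\rho,\lambda\geq1$, this gives \eqref{eq:estimate}.
\end{proof}

We next transfer the map to all actions that are close to being free. The
method is random colouring, as in the theorem of Ab\'ert and Weiss
\cite{AbertWeiss}.

\begin{lemma}\label{lem:transfer}
Assume \eqref{eq:hyp}. Let $X\subseteq X_S^{(k)}$ be cofinite and let
$\varepsilon>0$. There are a finite set $W\subseteq\Gamma\setminus\{e\}$ and
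$\eta>0$ with the following property. Let $\Gamma\curvearrowright(\Omega,\mu)$
be a pmp action in which the points fixed by some element of $W$ have total
measure less than $\eta$. Then there is an equivariant Borel family of maps
$f_\omega\colon X\to E$ of the above form, with finitely many possible
restrictions to each cell, such that $\inte(f_\omega(X))<\varepsilon$.
\end{lemma}

\begin{proof}
Since $|F_nF_n^{-1}|\geq|F_n|$, condition \eqref{eq:hyp} forces
$|F_n|\to\infty$; in particular $\Gamma$ is infinite. Fix $t\geq1$ with
$C_Xe^{-t}<\varepsilon/4$, and take $F=F_n$ in Proposition~\ref{prop:map}. As
$S_0$ is a finite subset of $S$, we have $|D|=o(\psi_k(|F|))$ and
$\lambda=O(\log(2|F|))$. Moreover,
\[
 p\,\rho^{(k+1)/2}
 =t^{(k+3)/2}\left(\frac{|D|}{|F|^{(k+3)/(k+1)}}\right)^{(k+1)/2}.
\]
So the first term of \eqref{eq:estimate} tends to zero. Fix $n$ for which
$\inte(f(X))<\varepsilon/2$.

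If $\sigma$ has first entry $g_0$, then $f(\sigma)\in g_0F^{-1}D$. Hence the
number of cells of $f(X)$ with first entry $e$ is a function of the labels on a
finite set $Q\subseteq\Gamma$, and it is bounded by a constant $C$. Put
$W=Q^{-1}Q\setminus\{e\}$ and $\eta=\varepsilon/(2C|Q|)$.

A Borel graph of bounded degree has a proper Borel colouring with finitely many
colours \cite{KST}. Choose such a colouring $c$ of $\Omega$ with
$c(w\omega)\neq c(\omega)$ whenever $w\in W$ and $w\omega\neq\omega$. Assign to
the colours $a$ independent uniform vectors $U_a\in[0,1]^{k+1}$. Define
$f_\omega$ by giving $g$ the labels $U_{c(g^{-1}\omega)}$; this is equivariant.
Outside a set of $\omega$ of measure at most $|Q|\eta$, the colours
$c(g^{-1}\omega)$, $g\in Q$, are distinct, so the labels on $Q$ are independent.
The average of $\inte(f_\omega(X))$ over $U$ is thus less than
$\varepsilon/2+C|Q|\eta=\varepsilon$, and some choice of $U$ works.
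\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $X_S$ is $(k-1)$-connected and $\Gamma$ acts freely on $E$, there is an
equivariant cellular map $\varphi\colon E^{(k)}\to X_S^{(k)}$. It sends each
cofinite subcomplex into a cofinite subcomplex. Fix an essentially free pmp
action on $(\Omega,\mu)$. Composing $\varphi$ with the maps of
Lemma~\ref{lem:transfer} gives the following.

\begin{enumerate}
\item[$(*)$] For each cofinite $E'\subseteq E^{(k)}$ and $\varepsilon>0$ there
is an equivariant Borel family of cellular maps
$h_\omega\colon E'\to\calN(\omega)\subseteq E^{(k)}$ with
$\inte(\calN)<\varepsilon$. The maps have finitely many possible restrictions
to each cell, and the complexes $\calN(\omega)$ lie in one cofinite subcomplex.
\end{enumerate}

\emph{Proof of} (i). Let $R_1\subseteq R_2\subseteq\cdots$ be finite sets
exhausting $\Gamma$. We define finite sets $Q_n$ inductively, starting from
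$Q_1=\{e\}$, and write $E_n=\Gamma\cdot E[Q_n]^{(k)}$. Given $Q_n$, use $(*)$ to
find maps $h_n\colon E_n\to\calN_n$ with $\inte(\calN_n)<2^{-n}\varepsilon$; we
omit $\omega$ from the notation. By the finiteness statements in $(*)$, we can
choose $Q_{n+1}$ so large that, for all $\omega$,
\[
 \calN_n\subseteq E_{n+1}
 \qquad\text{and}\qquad
 h_n\circ\dots\circ h_m\bigl(E_m\cap E[R_n]\bigr)\subseteq E[Q_{n+1}]
 \quad(1\leq m\leq n).
\]
Let $Y(\omega)$ be the mapping telescope of
\[
        \calN_1\xrightarrow{\ h_2\ }\calN_2\xrightarrow{\ h_3\ }\calN_3
        \longrightarrow\cdots .
\]
It has two cells for each cell of each $\calN_n$. So it is a field of complexes
of size at most $2\varepsilon$.

Let $0\leq i<k$. Any map from the $i$-sphere to $Y(\omega)$ is homotopic to a
map into some $\calN_{m-1}$, whose image lies in $E[R_n]$ for some $n\geq m$.
Sliding along the telescope moves it into $\calN_n\cap E[Q_{n+1}]^{(k)}$. It is
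null-homotopic in $E[Q_{n+1}]^{(k)}\subseteq E_{n+1}$, so its composite with
$h_{n+1}$ is null-homotopic in $\calN_{n+1}$. Therefore $Y(\omega)$ is
$(k-1)$-connected.

\smallskip
\emph{Proof of} (ii). Let $j\leq k$. By the definition of Cheeger and Gromov
\cite{CheegerGromov},
\[
 \beta_j^{(2)}(\Gamma)=\sup_{E'}\ \inf_{E''\supseteq E'}\
 \dim_\Gamma\overline{\operatorname{im}}
 \bigl(\bar H_j^{(2)}(E')\to\bar H_j^{(2)}(E'')\bigr),
\]
where $E'\subseteq E^{(k)}$ and $E''\subseteq E$ are cofinite. Fix $E'$ and
$\varepsilon$, and take $h_\omega$ from $(*)$. A chain homotopy between
$h_\omega$ and the inclusion is defined inductively by
\[
        \theta_\omega\sigma=g_0*(h_\omega\sigma-\sigma-\theta_\omega\partial\sigma),
\]
where $g_0*$ prepends the first entry of $\sigma$ to each tuple. It is
equivariant and takes finitely many values on each cell. Hence it lands in the
chains of a cofinite $E''$, which we take to contain $E'$ and every
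$\calN(\omega)$.

Tensor the $\ell^2$-chain complexes with $L^2(\Omega)$. This produces Hilbert
modules over $L^\infty(\Omega)\rtimes\Gamma$ and preserves dimensions. The
families $h_\omega$ and $\theta_\omega$ define bounded module maps, so the
inclusion and $h$ agree on reduced homology. The image of $h$ lies in the
submodule of chains supported on $\calN(\omega)$, whose dimension is at most
$\inte(\calN)<\varepsilon$. Thus the infimum above is zero for every $E'$.

\smallskip
\emph{Proof of} (iii). Let $P_*$ be a free $\bbZ\Gamma$-resolution of $\bbZ$,
with finite bases in degrees at most $k+1$. By the connectivity of $X_S$, there
is an augmentation-preserving equivariant chain map
$\phi\colon P_{\leq k}\to C_*(X)$ for some cofinite $X\subseteq X_S^{(k)}$.
Choose $b\geq1$ such that $(k+1)!\,\|\phi(\partial z)\|_1\leq b$ for every basis
element $z$ of degree between $1$ and $k+1$.

Now let $\varepsilon>0$ and $\Lambda=\Gamma_n$. For large $n$,
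Lemma~\ref{lem:transfer} applies to $\Omega=\Gamma/\Lambda$. At the trivial
coset it gives a $\Lambda$-equivariant map $f\colon X\to E$ whose image $\calN$
has
\[
        m\leq\varepsilon[\Gamma:\Lambda]
\]
orbits of cells under $\Lambda$. Extend $f\phi$ to a $\Lambda$-equivariant chain
map $h\colon P_*\to C_*(E)$. Both complexes are free resolutions over
$\bbZ\Lambda$, so $h$ is a homotopy equivalence. We denote
$\Lambda$-coinvariants by a bar.

Fix $j\leq k$. Put $V=\bar C_j(\calN)$ and
$V_0=\bar h(\partial\bar P_{j+1})\subseteq V$. The injective map
\[
 H_j(\Lambda;\bbZ)=H_j(\bar P_*)\xrightarrow{\ \cong\ }H_j(\bar C_*(E))
 \subseteq\bar C_j(E)/\partial\bar C_{j+1}(E)
\]
factors through $V/V_0$. Hence $H_j(\Lambda;\bbZ)$ embeds in $V/V_0$. As $V$ is
free abelian of rank at most $m$, we get $d(H_j(\Lambda;\bbZ))\leq m$.

The subgroup $V_0$ is spanned by the columns of an integer matrix, each of
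$\ell^1$-norm at most $b$. The order of $(V/V_0)_{\tors}$ divides every nonzero
minor of the largest possible size. By Hadamard's inequality it is at most
$b^m$. Consequently
\[
        \log|H_j(\Lambda;\bbZ)_{\tors}|\leq\varepsilon[\Gamma:\Lambda]\log b .
\]
Since $b$ does not depend on $\varepsilon$, this proves (iii).

\smallskip
\emph{Proof of} (iv). Take $X=X_S^{(2)}$, which is cofinite and simply
connected, and choose $f$ and $\calN$ as in (iii). The composite
$\Lambda\backslash X\to\Lambda\backslash\calN\to\Lambda\backslash E$ is an
isomorphism on fundamental groups. So $\Lambda$ is the image of an idempotent
endomorphism $\pi$ of $\pi_1(\Lambda\backslash\calN)$, a group with at most $m$
generators and $m$ relators. Adding the relation $x=\pi(x)$ for each generator
$x$ gives a presentation of $\Lambda$ with at most $m$ generators and $2m$
relators.
\end{proof}

\subsection{Applications}

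\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Exhaust $\Gamma$ by increasing finite sets $S_n$. If the conclusion fails, there
are nonempty finite sets $F_n$ with $|F_nS_nF_n^{-1}|<\psi_k(|F_n|)/n$. Then
Theorem~\ref{thm:main} applies with $S=\Gamma$ and gives
$\beta_k^{(2)}(\Gamma)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Take $F_n=K_n$ and use the double coset formula
\begin{equation}\label{eq:double}
        |KsK|=\frac{|K|^2}{|K\cap sKs^{-1}|}.
\end{equation}
It shows that $|K_nsK_n|=o(|K_n|^{5/3})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torsion}]
The first assertion is Theorem~\ref{thm:main}(iii) with $k=1$. For word balls,
note that $B(R)SB(R)^{-1}\subseteq B(2R+1)$.

Let $G$ be a product as in the statement. The construction in
\cite[Section~2.2]{Slutsky} gives an increasing exhaustion of $G$ by compact
symmetric sets $F_T$ such that, for large $T$ and $T'$, the Haar measure of
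$F_T$ is $\asymp T\log T$ and $F_TF_{T'}\subseteq F_{CTT'}$. Let $U$ be a
relatively compact fundamental domain for a uniform lattice $\Gamma$, and put
$A_T=\Gamma\cap F_T$. For some $C'$ and all large $T$ we have
$F_{T/C'}\subseteq A_TU\subseteq F_{C'T}$, so $|A_T|\asymp T\log T$. For finite
$S\subseteq\Gamma$ we also have $A_TSA_T^{-1}\subseteq A_{C''T^2}$. Hence
$|A_TSA_T^{-1}|/|A_T|^2=O(1/\log T)$.
\end{proof}

\section{The critical exponent}

The example comes from a triangle of Heisenberg groups, that is, a
Kac--Moody--Steinberg group of type $\widetilde A_2$ in the sense of
\cite{EJ}. Over $\bbF_q$ its vertex groups have order $q^3$ and its edge groups
have order $q$, which is the borderline case of Corollary~\ref{cor:finite}. We
place infinitely many of these triangles in one finitely presented group. Three
known results are used.

\begin{enumerate}
\item[(a)] A finitely generated, recursively presented group embeds in a
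finitely presented group with the same centre \cite{OuldHoucine}.
\item[(b)] Consider a triangle of groups with trivial face group. Suppose that
in each vertex group the two edge groups intersect trivially, and that no
alternating product of four nontrivial elements of them is the identity. (Thus
all angles are at most $\pi/3$.) Then the vertex groups embed in the colimit.
The colimit acts on a CAT(0) complex of equilateral triangles, with one triangle
as a strict fundamental domain and with the given groups as stabilizers
\cite{Stallings}, \cite[Chapter~II.12]{BH}.
\item[(c)] All $\ell^2$-Betti numbers of a group with infinite centre vanish
\cite{CheegerGromov}.
\end{enumerate}

\subsection{The vertex group}

Let $\bbF=\bigcup_n\bbF_{q_n}$, where $q_n=2^{2^n}$. Let $H$ be the group of
upper unitriangular $3\times3$ matrices over $\bbF$. Denote by $A$, $A'$ and $Z$
its elementary subgroups in positions $(1,2)$, $(2,3)$ and $(1,3)$. Then $Z$ is
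central, and no nontrivial element of $A$ commutes with a nontrivial element of
$A'$.

Following a construction of P.~Hall, let $L$ be the group of matrices
\[
 \begin{pmatrix}1&u&w\\0&x^i&v\\0&0&1\end{pmatrix},
 \qquad i\in\bbZ,\quad u,v,w\in\bbF_2[x^{\pm1}].
\]
It is generated by $\operatorname{diag}(1,x,1)$ and the two elementary matrices
with $u=1$ and with $v=1$. The matrices with $i=0$ and $u=v=0$ form a central
subgroup, which is an $\bbF_2$-vector space of countably infinite dimension.
Identify it with $A$ by matching computable bases. Let $l\mapsto l'$ be an
isomorphism from $L$ onto a second copy $L'$. Identify the image of $A$ with
$A'$ through the parametrizations of $A$ and $A'$ by $\bbF$.

\begin{lemma}\label{lem:vertex}
There is a finitely presented group $N$ containing $H$, $L$ and $L'$, compatibly
with these identifications, such that $Z$ is central in $N$, $L\cap L'=\{e\}$,
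and $l_1m_1l_2m_2\neq e$ for all nontrivial $l_1,l_2\in L$ and $m_1,m_2\in L'$.
\end{lemma}

\begin{proof}
Form the amalgam
\[
        N^\circ=(L\times Z)*_{A\times Z}H*_{A'\times Z}(L'\times Z).
\]
The subgroup $Z$ is central in it. Since $A$ and $A'$ generate $H$, the group
$N^\circ$ is generated by $L$ and $L'$, and so is finitely generated. The three
factors and the amalgamating maps are computable, so $N^\circ$ is recursively
presented.

The isomorphism $H/Z\cong A\times A'$ extends to a homomorphism
$N^\circ\to L\times L'$ that kills $Z$ and restricts to the natural inclusions on
$L$ and $L'$. It shows that $L\cap L'=\{e\}$. It also shows that a relation
$l_1m_1l_2m_2=e$ forces $l_2=l_1^{-1}$ and $m_2=m_1^{-1}$. So it suffices to
check that nontrivial $l\in L$ and $m\in L'$ never commute.

If $l\in A$ and $m\in A'$, this holds in $H$. Suppose $l\notin A$, and split
$N^\circ$ over $A\times Z$. Then $l$ and $m$ lie in different factors. Neither
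lies in $A\times Z$; for $m$ this is seen in $L\times L'$. Hence $[l,m]$ is a
reduced word of length four and is nontrivial. The case $m\notin A'$ is
symmetric. Now apply (a) to $N^\circ$.
\end{proof}

\subsection{Proof of optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take copies $N_i$ of $N$, for $i\in\bbZ/3$. Identify $L<N_{i+1}$ with $L'<N_i$
by $l\mapsto l'$. By Lemma~\ref{lem:vertex}, this triangle of groups satisfies
the hypothesis of (b). Let $\Gamma_0$ be its colimit and $Y$ the associated
contractible complex. The cyclic shift of the copies is an automorphism $r$ of
$\Gamma_0$ of order three. Put $\Gamma=\Gamma_0\rtimes\langle r\rangle$ and
identify $N$ with $N_0$. If $T\ni e$ is a finite generating set of $L$, then
\begin{equation}\label{eq:presentation}
 \Gamma=\bigl\langle N,\,r\ \big|\ r^3=e,\ \ rlr^{-1}=l'\ (l\in T)\bigr\rangle .
\end{equation}
Thus $\Gamma$ is finitely presented.

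Consider the equivariant homology spectral sequence of $Y$, with coefficients in
the von Neumann algebra of $\Gamma_0$; see \cite[Chapter~6]{Lueck} for the
dimension theory. Its term $E^1_{a,b}$ has dimension
$\sum_\sigma\beta_b^{(2)}(\operatorname{Stab}\sigma)$, where $\sigma$ runs over
the orbits of $a$-cells. Both $N$ and $L$ have infinite centre. By (c), the only
contribution comes from the single free orbit of triangles. Hence
$\beta_2^{(2)}(\Gamma_0)=1$ and $\beta_2^{(2)}(\Gamma)=1/3$.

Choose a finite symmetric set $S_N\subseteq N$, containing $l$ and $l'$ for all
$l\in T$, such that the relations $s\cdot s'=s''$ among its elements present
$N$. Put
\[
        S=S_N\cup rT\cup(rT)^{-1}.
\]
The relations among the elements of $S$ include $r\cdot r=r^{-1}$, as well as
$r\cdot l=(rl)$ and $l'\cdot r=(rl)$ for $l\in T$, and $s\cdot s^{-1}=e$ for
$s\in S$. They express every element of $S$ in terms of $S_N$ and $r$, and they
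imply the relations of \eqref{eq:presentation}. So they present $\Gamma$, and
$X_S$ is simply connected.

Let $K_n<H$ be the subgroup of matrices over $\bbF_{q_n}$; it has order $q_n^3$.
An element $s\in S_N$ centralizes $Z\cap K_n$. An element $s=rl$ with $l\in T$
conjugates $A\cap K_n$ onto $A'\cap K_n$, because $A$ is central in $L$. In both
cases
\[
        |K_n\cap sK_ns^{-1}|\geq q_n,
\]
and the same then holds for $s^{-1}$. By \eqref{eq:double},
$|K_nsK_n|\leq q_n^5=|K_n|^{5/3}$ for every $s\in S$.
\end{proof}

\begin{remark}\label{rem:higher}
The exponent in Theorem~\ref{thm:main} cannot exceed $5/3$ for any $k\geq2$. To
see this, repeat the construction with $H,A,A'$ in place of $N,L,L'$. Again
$\beta_2^{(2)}(\Gamma)=1/3$. The group $\Gamma$ acts transitively on the vertices
of $Y$, and $H$ is the stabilizer of a vertex $o$. Let $S=H\cup HrH\cup Hr^{-1}H$,
the set of elements that fix $o$ or move it to a neighbour. The orbit map sends
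the clique complex of the Cayley graph onto the flag complex $Y$, and the
preimage of each simplex is a full simplex on its vertex set. Hence $X_S$ is
contractible. Each $s\in S$ lies in $K_n\cup K_nr^{\pm1}K_n$ for large $n$, and
then $|K_nsK_n|\leq|K_n|^{5/3}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABFG}
M.~Ab\'ert, N.~Bergeron, M.~Fr\k{a}czyk and D.~Gaboriau,
\emph{On homology torsion growth}, J. Eur. Math. Soc. \textbf{27} (2025),
2293--2357.

\bibitem{AbertWeiss}
M.~Ab\'ert and B.~Weiss, \emph{Bernoulli actions are weakly contained in any free
action}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 323--333.

\bibitem{BB}
E.~Bevilacqua and L.~Bowen, \emph{Metric criteria for fixed price of countable
groups}, preprint.

\bibitem{BH}
M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature},
Springer, 1999.

\bibitem{Broder}
A.~Broder, \emph{On the resemblance and containment of documents}, Compression
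and Complexity of Sequences 1997, IEEE, 21--29.

\bibitem{BES}
W.~G.~Brown, P.~Erd\H{o}s and V.~T.~S\'os, \emph{On the existence of triangulated
spheres in $3$-graphs, and related problems}, Period. Math. Hungar. \textbf{3}
(1973), 221--228.

\bibitem{CheegerGromov}
J.~Cheeger and M.~Gromov, \emph{$L_2$-cohomology and group cohomology}, Topology
\textbf{25} (1986), 189--215.

\bibitem{DelzantSteenbock}
T.~Delzant and M.~Steenbock, \emph{Product set growth in groups and hyperbolic
geometry}, arXiv:1804.01867.

\bibitem{EJ}
M.~Ershov and A.~Jaikin-Zapirain, \emph{Property (T) for noncommutative universal
lattices}, Invent. Math. \textbf{179} (2010), 303--347.

\bibitem{FMW}
M.~Fr\k{a}czyk, S.~Mellick and A.~Wilkens, \emph{Poisson--Voronoi tessellations
and fixed price in higher rank}, arXiv:2307.01194.

\bibitem{GaboriauCost}
D.~Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent.
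Math. \textbf{139} (2000), 41--98.

\bibitem{GaboriauL2}
D.~Gaboriau, \emph{Invariants $\ell^2$ de relations d'\'equivalence et de
groupes}, Publ. Math. IH\'ES \textbf{95} (2002), 93--150.

\bibitem{KKN}
A.~Kar, P.~Kropholler and N.~Nikolov, \emph{On growth of homology torsion in
amenable groups}, arXiv:1506.05373.

\bibitem{KST}
A.~Kechris, S.~Solecki and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv.
Math. \textbf{141} (1999), 1--44.

\bibitem{Khezeli}
A.~Khezeli, \emph{Products of infinite countable groups have fixed price one},
arXiv:2509.08325.

\bibitem{LLMSU}
K.~Li, C.~L\"oh, M.~Moraschini, R.~Sauer and M.~Uschold, \emph{The cheap embedding
principle: dynamical upper bounds for homology growth}, arXiv:2508.01347.

\bibitem{Lueck}
W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and
$K$-theory}, Springer, 2002.

\bibitem{OpenAI}
OpenAI, \emph{A group without fixed price}, preprint, October 2026.

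\bibitem{OuldHoucine}
A.~Ould Houcine, \emph{Embeddings in finitely presented groups which preserve the
center}, J. Algebra \textbf{307} (2007), 1--23.

\bibitem{Razborov}
A.~Razborov, \emph{A product theorem in free groups}, Ann. of Math. \textbf{179}
(2014), 405--429.

\bibitem{Slutsky}
R.~Slutsky, \emph{A product-neighbourhood criterion for fixed price one},
arXiv:2607.20273.

\bibitem{SlutskyTorsion}
R.~Slutsky, \emph{Sparse random covers and growth of torsion in first homology},
arXiv:2608.05037.

\bibitem{Stallings}
J.~Stallings, \emph{Non-positively curved triangles of groups}, Group theory from
a geometrical viewpoint (Trieste, 1990), World Scientific, 1991, 491--503.

\end{thebibliography}

\end{document}
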